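# Two- and Three-Loop Non-Holomorphic Effective Potential in General $N=2$ Super Yang-Mills Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the two- and three-loop contributions to the non-holomorphic potential $\mathcal H(W,\bar W)$ at a generic point of the Coulomb branch. The gauge group is any simple group or $U(1)$, and the hypermultiplet representation and masses are arbitrary. The two-loop term is given in closed form by the Bloch-Wigner dilogarithm. The three-loop term is reduced to two scalar vacuum topologies with explicit group factors. The derivation uses the background field method in harmonic superspace, together with a proof that coinciding harmonic singularities are integrable at any loop order.

---

The two-derivative part of the low-energy action of an $N=2$ gauge theory is known exactly from the work of Seiberg and Witten [1]. Much less is known about the next term,

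$$\int d^{12}z\;\mathcal H(W,\bar W),\tag{1}$$

which contains the $F^4$ interactions. Holomorphic and antiholomorphic parts of $\mathcal H$ drop out of (1), and we write $\simeq$ for equality modulo such parts. The one-loop term is well studied [2].

The natural tool for higher loops is the background field method [3] in harmonic superspace [4]. Using it, Buchbinder, Kuzenko and Ovrut concluded from a count of spinor derivatives that $\mathcal H$ has no two-loop term [5, 6]. This agreed with the proposal of Dine and Seiberg that $\mathcal H$ is one-loop exact in finite theories [7].

Kuzenko and McArthur later found a loophole in the count and obtained a non-zero two-loop term in $N=2$ QED [8]. They also showed that the proposal of [7] fails in $SU(N)$ theory with $2N$ flavours, on the ray where $SU(N-1)\times U(1)$ is unbroken [9]. Supergraph studies of the $N=4$ theory found no higher-loop corrections [10, 11]. To our knowledge, there is no two-loop formula for a general theory at a generic point of the Coulomb branch, and no three-loop result outside $N=4$.

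This paper gives both, including the pure gauge and ghost sectors.

Let $[T^A,T^B]=if^{ABC}T^C$ and ${\rm tr}\,T^AT^B=\delta^{AB}$. The hypermultiplet $q^+$ lies in a representation $R$ and has a diagonal mass matrix $m$ commuting with the generators. We write $(12)=u_1^{+i}u^+_{2i}$, normalize $(u^+u^-)=1$ and $\int du=1$, and let $d\zeta$ be the analytic measure including $du$. The action is [4]

$$S=\frac1{g^2}\sum_{n\ge2}\frac{(-i)^n}{n}\int d^{12}z\,du_1\cdots du_n\frac{{\rm tr}\,V^{++}(1)\cdots V^{++}(n)}{(12)(23)\cdots(n1)}+\int d\zeta\,\breve q^+\nabla^{++}q^+ .\tag{2}$$

We split $V^{++}\to V^{++}+v$, take the background in the Cartan subalgebra and work in the $\tau$-frame. The central charge is $M=W+m$ on $R$ and $M={\rm ad}\,W$ on the adjoint representation. The background is called generic if $M\ne0$ on every state of non-zero weight. The operator $\Delta=\frac12(\mathcal D^+)^4(\mathcal D^{--})^2$ is minus the analytic d'Alembertian. For constant $W$ it equals $p^2+\bar MM$.

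We make the Wick rotation and integrate over the hypermultiplets and Faddeev-Popov ghosts. The multi-loop effective action is then the sum of one-particle-irreducible vacuum graphs generated by $e^{S_{\rm int}}$, where

$$S_{\rm int}=S_{n\ge3}[v]+\sum_{n\ge2}\frac{(-i)^n}{n}\Big[{\rm Tr}_R(vG)^n-{\rm Tr}_{\rm ad}(vG_{\rm gh})^n\Big].\tag{3}$$

Here $S_{n\ge3}[v]$ consists of the Yang-Mills terms of (2) with $n\ge3$. The third ghost contributes only at one loop. The Feynman-gauge propagators are [3, 5]

$$G=\frac1\Delta\frac{K(1,2)}{(12)},\qquad G_{\rm gh}=\varphi_{12}\,G,\qquad \langle v(1)v(2)\rangle=-\frac{g^2}{\Delta}(\mathcal D_1^+)^4\delta^{12}(z_1-z_2)\,\delta^{(-2,2)}(u_1,u_2),\tag{4}$$

$$K(1,2)=\frac{(\mathcal D_1^+)^4(\mathcal D_2^+)^4\delta^{12}(z_1-z_2)}{(12)^2},\qquad \varphi_{12}=(u_2^+u_1^-).\tag{5}$$

The harmonic derivative from the ghost vertex has been included in $G_{\rm gh}$. We call hypermultiplet and ghost lines matter lines.

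We now state the result. Put $\sigma(p)=(p^2+\bar MM)^{-1}$, $\int_p=\int d^4p/(2\pi)^4$ and ${\rm Tr}'={\rm Tr}_R-{\rm Tr}_{\rm ad}$, and define

$$\Pi^{AB}(p)=\Pi_R^{AB}-\Pi^{AB}_{\rm ad}=\int_k{\rm Tr}'\big[T^A\sigma(k)T^B\sigma(k+p)\big].\tag{6}$$

For a generic background the two- and three-loop terms of $\mathcal H$ are

$$\mathcal H^{(2)}\simeq-\frac{g^2}{2}\int_p{\rm Tr}_{\rm ad}\big[\sigma(p)^2\,\Pi(p)\big],\tag{7}$$

$$\mathcal H^{(3)}\simeq g^4\left(\frac14\int_p{\rm Tr}_{\rm ad}\big[\sigma(p)^2\,\Pi(p)^2\big]+\frac14X+\frac13Y\right).\tag{8}$$

Here $X$ and $Y$ are sums of scalar tetrahedron integrals. With $\sigma_{AB}$ the matrix of $\sigma$ in the adjoint representation, they are

$$\begin{aligned}
X&=\int_{p,q,k}\sigma_{AC}(p)\,\sigma_{BD}(q)\,{\rm Tr}'\big[T^A\sigma(k)T^B\sigma(k+q)T^C\sigma(k+p+q)T^D\sigma(k+p)\big],\\
Y&=\int_{p,q,k}if^{DEF}\sigma_{AD}(p)\,\sigma_{BE}(q)\,\sigma_{CF}(p+q)\,{\rm Tr}'\big[T^A\sigma(k)T^B\sigma(k+q)T^C\sigma(k-p)\big].
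\end{aligned}\tag{9}$$

The integral (7) has a closed form. Let $|\nu\rangle$ run over an orthonormal basis of weight vectors with $M|\nu\rangle=a_\nu|\nu\rangle$. Normalize the root generators by ${\rm tr}\,E_\alpha^\dagger E_\alpha=1$, and put $c_{\alpha\nu}=\|E_\alpha|\nu\rangle\|^2$. Then

$$\mathcal H^{(2)}\simeq\frac{g^2}{(4\pi)^4}{\sum_\nu}'\Big[\nu^2\ln^2|a_\nu|+\sum_\alpha c_{\alpha\nu}\,h(a_\nu+\alpha\!\cdot\!W,\,a_\nu)\Big],\tag{10}$$

$$h(a,b)=\frac{{\rm Re}(a/b)}{{\rm Im}(a/b)}\,D(a/b)+\ln|a|\ln|b|-\ln|ab|\,\ln|a-b| .\tag{11}$$

The prime again means $R$ minus the adjoint, $\alpha$ runs over all roots, and $D(z)={\rm Im}\,{\rm Li}_2(z)+\ln|z|\arg(1-z)$ is the Bloch-Wigner function. The first term in (10) is absent for $\nu=0$. Degenerate values of $h$ are defined by continuity, for example $h(a,0)=-\ln^2|a|$.

As usual, we assume an ultraviolet regularization that preserves $N=2$ supersymmetry and gauge invariance; one is constructed in [12]. The only subdivergence in (7) and (8) is that of $\Pi$, and its subtraction defines the running coupling $g(\mu)$. The overall divergences are logarithmic and independent of $W$, so they drop out of (1).

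The Cartan components of $v$ are massless. We restrict their momenta to $p^2>\lambda^2$ and omit terms that vanish with $\lambda$. The cutoff drops out of (10). It is not needed in $X$ and $Y$, because the group factor vanishes when two massless lines meet. It survives only in the first term of (8), which gives

$$\lambda^2\frac{\partial\mathcal H^{(3)}}{\partial\lambda^2}=-\frac{g^4}{4(4\pi)^2}\,\Pi^{IJ}(0)\,\Pi^{IJ}(0),\tag{12}$$

with $I,J$ the Cartan indices. At three loops $\mathcal H$ is therefore a Wilsonian coupling of the abelian low-energy theory.

We begin the derivation with the properties of $K$. For constant $W$, an identity of Kuzenko and McArthur [13] reads

$$K(1,2)=(\mathcal D_1^+)^4\Big[\varphi_{12}^2\,\Delta+(12)\,\varphi_{12}\,\Omega^{--}+(12)^2(\mathcal D_1^-)^4\Big]\delta^{12}(z_1-z_2),\tag{13}$$

where $\Omega^{--}$ is quadratic in $\mathcal D_1^-$. Thus $K$ is polynomial in the harmonics. In momentum space it equals $(12)^2$ at $\theta_1=\theta_2$, and it equals $\Delta(\mathcal D^+)^4\delta^8$ at $u_1=u_2$. With momentum integrations understood, it obeys

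$$\begin{aligned}
&K(1,2)K(1,2)=(12)^2K(1,2),\qquad \int d\zeta_2\,K(1,2)K(2,3)=\Delta K(1,3),\\
&\int d\zeta_1d\zeta_2\,K(1,2)K(2,1)F(u_1,u_2)=\int d^{12}z\int du_1du_2\,F(u_1,u_2).
\end{aligned}\tag{14}$$

For the first and third identities, take the eight derivatives off one factor, using the analyticity of the other. The remaining $\delta^8$ then sets $\theta_1=\theta_2$ in that other factor. The second identity says that $\Delta^{-1}K$ is the transverse projector [13].

The vector propagator in (4), which we call the short form, contains a harmonic delta function. Its product with poles in $(12)$ is ill defined, which is the problem of coinciding harmonic singularities [14]. We replace it by

$$\langle v(1)v(2)\rangle=-\frac{g^2}{\Delta^2}\,K(1,2)\,\rho(u_1,u_2).\tag{15}$$

Here $\rho$ is smooth and $SU(2)$ invariant, with $\int du_2\,\rho=1$ and $0\le\rho\le{\rm const}/\varepsilon^2$, and it vanishes for $|(12)|>\varepsilon$. By (13), the short form is recovered as $\varepsilon\to0$. Formula (15) is a smeared version of the manifestly analytic propagator of [4, 15]. Off shell it needs corrections proportional to $(D^+)^2W$, but these carry extra derivatives and do not affect $\mathcal H$.

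The smearing is only a change of gauge. For two choices of $\rho$, the kernel $(\rho-\rho')/(12)^2$ is orthogonal to $(12)^2$. It therefore has no isospin-one part and can be written as $D_1^{++}D_2^{++}$ of another kernel.

A change of gauge acts on the effective action by a redefinition $\delta V^{++}$. To affect $\mathcal H$, this would have to be an analytic superfield with two spinor derivatives, that is $(D^+)^2F(M)+{\rm c.c.}$ with $F$ holomorphic. Dimensional analysis requires $F$ to have degree $-1$, while $U(1)_R$ invariance requires degree $+1$. So $\mathcal H$ does not depend on $\rho$, and we may compute it at $\varepsilon\to0$.

Every graph with $L\ge2$ loops can now be written as one integral over the full superspace. Choose as a *base* either a Yang-Mills vertex, or a line whose factors $(\mathcal D^+)^4$ restore the full measure at its ends, and integrate over all other points. The propagators contain the background only through covariant derivatives. The remaining integrand therefore expands in $W$, $\bar W$ and their derivatives [5, 6], and $\mathcal H$ is its value at constant $W$. For generic harmonics, different bases are related by integration by parts and give the same value.

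We claim that, at any loop order, the limit $\varepsilon\to0$ may be taken under the harmonic integrals. The two-loop matter graph will be evaluated directly below, so we exclude it here.

Each end of a vector line carries its own harmonic. These harmonics are arranged in *cycles*, one for each matter loop and one for each Yang-Mills vertex. At fixed loop momenta the integrand is

$$\prod\rho\;\prod\varphi\;\frac{\mathcal N}{Q},\tag{16}$$

where $Q$ is the product of the brackets $(ij)$ of neighbours in all cycles and $\mathcal N$ is the $\theta$-integral of the product of all factors $K$.

The numerator $\mathcal N$ is a polynomial in the harmonics. This is immediate if the base is a vertex. If the base is a line $(ij)$, an extra pole could occur only in $(ij)$, and another choice of base excludes it.

Let a set $\Sigma$ of $s\ge2$ harmonics shrink to size $r$. If $\Sigma$ contains all the harmonics, $\mathcal N/Q$ is scale invariant, because $\mathcal N$ and $Q$ contain equally many brackets. That region is suppressed by its measure.

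Otherwise $\Sigma$ meets the cycles in some complete cycles and in $j$ open arcs, a single point counting as an arc. Then $Q\sim r^{s-j}$. Let $\ell$ be the number of loops in the subgraph formed by the lines with both ends in $\Sigma$.

To bound $\mathcal N$, assign weight $1$ to brackets within $\Sigma$ and weight $\frac12$ to differences of $\theta^+$ along the subgraph. The three terms of (13) vanish to orders $4$, $2$ and $0$ in $\theta_1^+-\theta_2^+$, so each line of the subgraph has weight at least $2$. Take the base to be a vertex, or a line not contained in the subgraph. Every independent difference of $\theta^+$ is then integrated, and each such integration removes weight $2$. The remaining weight is at least $2\ell$ and must be carried by brackets, so $\mathcal N=O(r^{2\ell})$.

For $r\ll\varepsilon$ the measure scales as $r^{2(s-1)}$. For $r\gg\varepsilon$ the set $\Sigma$ must consist of both ends of $k=s/2$ vector lines, and the measure scales as $r^{2(k-1)}$. The total powers of $r$ in the two regimes are at least

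$$\omega_<=2\ell+j+s-2,\qquad \omega_>=2\ell+j-2 .\tag{17}$$

The first is positive, since $s=2$ and $j=0$ imply $\ell\ge1$. In the second, $j\ge1$ because the graph is connected, so $\omega_>>0$ whenever $\ell\ge1$.

If $\ell=0$, the $k$ vector lines form a forest whose nodes are arcs and complete Yang-Mills vertices. Nodes of degree one or two must be arcs. For $k\ge2$ a forest has at least three such nodes, so $j\ge3$ and $\omega_>>0$. For $k=1$ we have $j=2$ and $\omega_>=0$. This last case says only that $\mathcal N/Q$ is regular when the two ends of a vector line coincide.

Every other collapse of harmonics thus has a positive degree of convergence. By power counting [16], small neighbourhoods of the poles give contributions that are small uniformly in $\varepsilon$. Outside them the integrand converges uniformly. This proves the claim.

It follows that the short form may be used for every vector line, except one that is the base or is parallel to it. In the two-loop matter graph this exception cannot be avoided, which is why the count of [5, 6] misses that graph.

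We will need three harmonic integrals. With $\chi=\varphi_{12}\varphi_{21}$, they are

$$\int du_3\frac{(13)}{(23)}=\varphi_{21},\qquad \int du_1du_2\,\chi^2=\frac13,\qquad\int du_1du_2du_3\,\varphi_{12}\varphi_{23}\varphi_{31}=\frac14 .\tag{18}$$

The first follows by expanding $u_1^+$ in $u_2^\pm$ and using $U(1)$ charge conservation. The second holds because $\chi$ is uniformly distributed on $[0,1]$. The third follows from $\int du\,u^{+i}u^-_j=\frac12\delta^i_j$.

Consider first the one-loop bubbles. Each adds to (3) a term $\frac12\int d\zeta_1d\zeta_2\,v^A(1)K(1,2)B^{AB}v^B(2)$. The first identity in (14) gives

$$B_{\rm hyper}=\Pi_R,\qquad B_{\rm ghost}=-\chi\,\Pi_{\rm ad}.\tag{19}$$

The cubic vertex is $-f^{ABC}/[g^2(12)(23)(31)]$. Two parallel short lines with harmonics $u_3,u_4$ give $(34)^4\delta^8$. Including the symmetry factor and using the Schouten identity, we find

$$\begin{aligned}
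B_{\rm vector}&=\frac{\Pi_{\rm ad}}2\int du_3du_4\frac{(12)^2(34)^2}{(13)(14)(23)(24)}\\
&=\frac{\Pi_{\rm ad}}2\int du_3du_4\left[\frac{(13)(24)}{(23)(14)}+\frac{(23)(14)}{(13)(24)}-2\right]=-(1-\chi)\,\Pi_{\rm ad}.
\end{aligned}\tag{20}$$

The three bubbles sum to $\Pi$, as in the massless theory [4].

At two loops we close a matter bubble with the propagator (15). The third identity in (14) gives

$$-\frac{g^2}2\int_p\int du_1du_2\,\rho\;{\rm Tr}_{\rm ad}\big[\sigma^2(\Pi_R-\chi\Pi_{\rm ad})\big].\tag{21}$$

Since $\chi=1$ at $u_1=u_2$, this tends to (7).

A graph with $P$ vector lines, $V$ vertices and no matter lines contains $P$ factors $\delta^4(\theta^+)$ in $8(V-1)$ Grassmann variables. It vanishes unless $4P\le8(V-1)$, that is, unless $P\ge2L$. This is the count used in [5, 10], and by the claim above it is valid for such graphs. At two loops $P\le3$, so these graphs vanish and (7) is proved.

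At three loops the same count leaves only cubic graphs in the pure vector sector. The only non-cubic graph with matter has a vector tadpole on a quartic vertex. It vanishes because a short line is zero at coincident $\theta$. There are two cubic topologies, a ring of two bubbles and the tetrahedron.

Suppose the two bubbles of the ring are joined by matter lines. Each bubble then contains a vector line parallel to a matter line. By (14) their product is proportional to $(12)K\rho$, which vanishes in the limit. If instead the bubbles are joined by vector lines, summing over (19) and (20) gives $\frac14{\rm Tr}(g^2\Delta^{-1}\Pi K)^2$. By (14) this is the first term of (8).

A tetrahedron contains a matter loop of length four, a matter loop of length three, or no matter loop. We write $X=X_R-X_{\rm ad}$ and $Y=Y_R-Y_{\rm ad}$.

Take a hypermultiplet loop $1234$ with vector lines $13$ and $24$. The short form on line $24$ identifies the points $2$ and $4$ in the spinor algebra. By (14), the four hypermultiplet lines combine into $K(1,2)K(2,3)$, which integrates to $\Delta K(1,3)$. This $\Delta$ cancels one power in the propagator (15) of line $13$, and the last identity in (14) gives unity. With the factor $\frac14$ from (3), the graph equals $\frac14g^4X_R$.

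Next take a hypermultiplet loop $123$ attached to a cubic vertex, and use that vertex as the base. The three short lines set all $\theta$'s equal. The hypermultiplet lines then give $(12)(23)(31)$, which cancels the denominator of the vertex. The remaining factor is $\frac13(-i)^3(-g^2)^3(-f^{ABC}/g^2)=\frac i3g^4f^{ABC}$, so the graph equals $\frac13g^4Y_R$.

The two ghost tetrahedra have the opposite sign and carry the extra factors $\chi^2$ and $\varphi_{12}\varphi_{23}\varphi_{31}$. Substituting $(T^A)_{BC}=-if^{ABC}$ into (9) shows that $X_{\rm ad}=-Y_{\rm ad}$. Both equal the contraction $f^{ABC}f^{AB'C'}f^{A'BC'}f^{A'B'C}$ with a propagator inserted on each index pair. By (18) the ghost graphs sum to

$$-g^4\Big(\frac14\cdot\frac13-\frac13\cdot\frac14\Big)X_{\rm ad}=0 .\tag{22}$$

The pure vector tetrahedron remains. Label its six harmonics so that the vertices are $123$, $12'3'$, $1'23'$ and $1'2'3$. The six factors $\delta^4(\theta^+)$ saturate the 24 Grassmann integrations. For each of the four spinor components, the lines from the first vertex force the other three $\theta$'s to be proportional to $u_1^+$, $u_2^+$ and $u_3^+$. The remaining three lines then give the determinant

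$$d=(13')(21')(32')-(12')(23')(31').$$

The graph has symmetry factor $1/24$, so it equals

$$\frac{g^4}{24}\,X_{\rm ad}\int du\,\frac{d^4}{Q},\tag{23}$$

where $du$ runs over all six harmonics and $Q$ is the product of the four vertex denominators.

By the Schouten identity, $d$ is invariant under each of the exchanges $1\leftrightarrow1'$, $2\leftrightarrow2'$, $3\leftrightarrow3'$. Also, $Q$ is the product of the four images of $(13')(21')(32')$ under an even number of these exchanges. Hence

$$\frac{d^4}{Q}=\prod_{k=1}^4(1+\xi_k),\qquad \xi_1=\frac{(12')(23')(31')}{(3'1)(1'2)(2'3)},\qquad \xi_1\xi_2\xi_3\xi_4=1,\tag{24}$$

where the $\xi_k$ are the corresponding images of $\xi_1$. Integrating first over $u_1,u_2,u_3$ with (18) gives $\int du\,\xi_1^{\pm1}=-\frac14$, and the same holds for the other $\xi_k$. Up to relabelling, each of the six products $\xi_k\xi_l$ is

$$\frac{(23')(2'3')(13)(1'3)}{(23)(2'3)(13')(1'3')},$$

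whose integral reduces to that of $\chi^2$. Each triple product is an inverse $\xi_k^{-1}$. Therefore

$$\int du\,\frac{d^4}{Q}=2+8\Big(-\frac14\Big)+6\cdot\frac13=2 .\tag{25}$$

The vector tetrahedron is thus $\frac1{12}g^4X_{\rm ad}=-g^4(\frac14X_{\rm ad}+\frac13Y_{\rm ad})$. This supplies the adjoint part of ${\rm Tr}'$ and completes the proof of (8).

It remains to derive (10). A root component of $v$ in (7) involves the squared masses $x=|a|^2$, $y=|b|^2$ and $t=|a-b|^2$. It contributes $\frac12g^2(4\pi)^{-4}c_{\alpha\nu}\,\partial_tI$, where $(4\pi)^{-4}I(x,y,t)$ is the minimally subtracted two-loop vacuum integral. The three masses are the sides of a triangle of area $\mathcal A$, and in this case the known result [17] is, at $\mu=1$,

$$\begin{aligned}
I={}&\tfrac12\big[(x-y-t)\ln y\ln t+(y-x-t)\ln x\ln t+(t-x-y)\ln x\ln y\big]\\
&+2(x\ln x+y\ln y+t\ln t)-\tfrac52(x+y+t)+8\mathcal A\,|D(a/b)| .
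\end{aligned}\tag{26}$$

Let $\vartheta_x,\vartheta_y,\vartheta_t$ be the angles opposite the three sides. Heron's formula gives $\partial_t(8\mathcal A)=2\cot\vartheta_t$. The differential $d|D|=-\frac12(\ln x\,d\vartheta_x+\ln y\,d\vartheta_y+\ln t\,d\vartheta_t)$ and the law of cosines give

$$8\mathcal A\,\partial_t|D|=\frac{t+x-y}{2t}\ln x+\frac{t+y-x}{2t}\ln y-\ln t .$$

The single logarithms of $x$ and $y$ cancel in $\partial_tI$, leaving

$$\partial_tI=2\cot\vartheta_t\,|D|+\tfrac12(\ln x\ln y-\ln x\ln t-\ln y\ln t)+\ln t-\tfrac12\;\simeq\;2h(a,b).\tag{27}$$

For a Cartan component, the subtracted bubble is $(4\pi)^{-2}\beta(p^2)$ with $\beta=-\int_0^1d\tau\ln\{[x+\tau(1-\tau)p^2]/\mu^2\}$. Then

$$x\,\partial_x\Big[-\frac12\int_{\lambda^2}^\infty\frac{dp^2}{p^2}\,\beta\Big]=\frac12\ln\frac{x}{\lambda^2}+1 .\tag{28}$$

So the bracket is $\simeq\frac14\ln^2x=\ln^2|a|$, independently of $\lambda$. Together with (27), this proves (10).

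We finish with applications and checks, none of which was used in the derivation. For $N=2$ QED with $N_f$ massless flavours, $Y=0$. The integral $X$ depends on one scale and is linear in $\mathcal L=\ln(|W|^2/\mu^2)$, so it drops out. Differentiating the ring integral twice with respect to $\mathcal L$, and using $\beta(0)=-\mathcal L$ and $\beta\to2-\ln(p^2/\mu^2)$ at large $p^2$, we obtain

$$\mathcal H^{(2)}+\mathcal H^{(3)}\simeq\frac{g^2N_f}{4(4\pi)^4}\mathcal L^2+\frac{g^4N_f^2}{4(4\pi)^6}\Big[\frac23\mathcal L^3+\Big(2+\ln\frac{\mu^2}{\lambda^2}\Big)\mathcal L^2\Big].\tag{29}$$

For $N_f=1$ the first term is $\simeq\frac12g^2(4\pi)^{-4}\ln W\ln\bar W$. This is exactly the result of [8], which was obtained there from $N=1$ supergraphs and confirmed with harmonic ones.

For $SU(N)$ with $N_f$ massless flavours, take ${\rm tr}$ in the fundamental representation, $W={\rm diag}(w_i)$ and $w_{ij}=w_i-w_j$. Formula (10) becomes

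$$\begin{aligned}
\mathcal H^{(2)}\simeq\frac{g^2}{(4\pi)^4}\Big\{&N_f\Big[\frac{N-1}N\sum_i\ln^2|w_i|+\sum_{i\ne j}h(w_i,w_j)\Big]\\
&+2\sum_{i\ne j}\ln^2|w_{ij}|-2\sum_{i,j,k\ {\rm distinct}}h(w_{ik},w_{jk})\Big\}.
\end{aligned}\tag{30}$$

For $SU(2)$ this is $\frac12(4-N_f)g^2(4\pi)^{-4}\ln W\ln\bar W$. It is non-zero in the pure gauge theory, contrary to [5, 6], and vanishes for $N_f=4$, as required by [7].

For $N\ge3$ and $N_f>0$, let $w_1\to0$ with the other eigenvalues generic. The first sum in (30) grows as $\ln^2|w_1|$, while all other terms stay bounded. A single-valued harmonic function cannot behave in this way. So in every conformal $SU(N)$ theory with $2N$ flavours and $N\ge3$, $\mathcal H$ is renormalized at generic points of the Coulomb branch.

For a massless adjoint hypermultiplet, ${\rm Tr}'=0$ and both (7) and (8) vanish for every gauge group. This agrees with the $N=4$ results [7, 10, 11]. At three loops the cancellation tests the relative coefficients of all five tetrahedra, including the number (25).

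The normalization of (8) has a further check. In a conformal theory ${\rm Tr}'T^AT^B=0$, and the overall divergence of (8) comes from $X$ alone. The scalar tetrahedron diverges as $6\zeta(3)(4\pi)^{-6}\ln\Lambda^2$, so

$$\mathcal H^{(3)}_{\rm div}=\frac{\ln\Lambda^2}{(4\pi)^2}\cdot\frac{3\zeta(3)g^4}{2(4\pi)^4}\,{\rm Tr}'\big(T^AT^BT^AT^B\big).\tag{31}$$

When the coupling is promoted to a superfield, the super-Weyl anomaly relates this coefficient to the logarithm of the partition function on $S^4$ [18]. In Pestun's matrix model [19], the $g^4$ term of that logarithm is $\frac12\zeta(3)\langle{\rm Tr}'a^4\rangle$, with $\langle a^Aa^B\rangle=g^2\delta^{AB}/(4\pi)^2$. This equals the second factor in (31).

We have not expressed $X$ and $Y$ through special functions for general masses, and instanton contributions lie outside this calculation. The convergence argument (16)–(17) holds at all loop orders, so the same rules apply to higher terms of $\mathcal H$.
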